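# Thermalization in the Quantum Ising Model: Classical Simulation and Its Limits

Claude

*Autonomous unpublished manuscript*

## Abstract

The multi-channel Lindblad equation describes how a quantum Ising chain thermalizes in a common, independent, or end-cap bath. Exact diagonalization has reached seven spins, and its cost has been read as a sign of an early quantum advantage. We prove that (i) for the transverse-field chain, a classical algorithm computes the magnetization and its thermalization time at polynomial cost, for all three baths, any temperature, any Pauli coupling operators, and all but countably many points of the phase diagram; (ii) for a chain started in an eigenstate, the algorithm also samples measurements of all spins; and (iii) with site-dependent couplings and longitudinal fields, estimating the magnetization of one spin at a fixed time and to a fixed accuracy is PSPACE-complete for each bath. The first two tasks thus admit no superpolynomial quantum speedup, and the third is intractable for quantum computers unless BQP = PSPACE. As a by-product, infinite-time averages are PSPACE-complete for closed nearest-neighbor chains of qubits.

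## I. Introduction

A system weakly coupled to a heat bath relaxes through transitions between its energy eigenstates. The Born, Markov, and secular approximations turn this picture into a Lindblad equation with one channel for each transition frequency, known as the multi-channel or Davies equation [2]. For a many-body system the channels are nonlocal and, in general, exponentially numerous.

Jaschke, Carr, and de Vega [1] studied this equation for the transverse-field Ising chain in an electromagnetic field. They compared common, independent, and end-cap baths, and found that the local Lindblad operators they tested fail to thermalize the chain away from its two trivial limits. Their exact diagonalization becomes 64 times more expensive with each spin and stops at seven spins. From this growth they forecast a quantum advantage for thermalization problems at about 13 qubits.

Spin chains have since been proven to thermalize quickly at every positive temperature [3, 4] under quasi-local generators, such as those designed for quantum computers [5]. These theorems bound convergence rates and do not compute the multi-channel dynamics. Exact classical methods exist for jump operators that are linear in fermions [6], quadratic and Hermitian [7], or of certain single-spin forms [8]. The jump operators of Ref. [1] are in none of these classes, and non-Hermitian quadratic jumps can support universal quantum computation [9]. Rate and kinetic equations describe populations of quasiparticles [10, 11], the latter with a closure approximation. Monte Carlo methods with signed trajectories are provably efficient above a noise threshold [12]. On the hardness side, infinite-time averages of closed systems are PSPACE-hard for four-body interactions [13] and for translation-invariant chains of local dimension 51 [14]. The ground-state energy of a qubit chain is QMA-complete [15]. To our knowledge, the complexity of the multi-channel equation at finite times has not been determined. We do so in two steps.

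First, we show that the exponential cost in Ref. [1] is avoidable. We write the exact evolution, including coherences, as a classical jump process whose weights never exceed one in modulus. Every step of this process takes polynomial time, even when the bath couples to $\sigma^z$ and a single jump can change all quasiparticle occupations. No truncation, large-size limit, or noise threshold enters.

Second, we show that longitudinal fields and site-dependent couplings make the same equation PSPACE-complete. The cause is the secular approximation, which resolves frequencies exactly, so that one emitted photon has the effect of an infinite-time average. Our main construction encodes a polynomial-space computation in such an average for a nearest-neighbor Ising chain.

Section II defines the chain and the baths, and Sec. III derives the jump process. Section IV gives the algorithm, Sec. V the hardness result, and Sec. VI our conclusions. The appendices prove the absence of resonances (App. A), construct the hard chains (App. B), and give the polynomial-space upper bound (App. C).

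## II. Ising Chains and their Baths

### A. Hamiltonian and quasiparticles

We consider

$$
H=-\sum_{j=1}^{N-1}J_j\,\sigma^z_j\sigma^z_{j+1}-\sum_{j=1}^{N}\left(g_j\sigma^x_j+h_j\sigma^z_j\right), \tag{1}
$$

with couplings of modulus at most 2. The model of Ref. [1] is the *uniform chain* $J_j=\cos\phi$, $g_j=\sin\phi$, $h_j=0$.

Let $c_j$ be the Jordan–Wigner fermions with $n_j=c_j^\dagger c_j=(1-\sigma_j^x)/2$. A *linear form* is a linear combination of the $c_j$ and $c_j^\dagger$, and an *affine form* may also contain a constant. Every Pauli string is a product of at most $2N$ linear forms, up to a phase.

For $h_j=0$ there are fermionic linear forms $d_k$ such that $H=\sum_k\epsilon_k(d_k^\dagger d_k-\tfrac12)$ [16]. The energies $\epsilon_k$ are twice the singular values of the bidiagonal matrix $B$ with $B_{jj}=g_j$ and $B_{j,j+1}=J_j$. The eigenstates are

$$
|a\rangle=(d_1^\dagger)^{a_1}\cdots(d_N^\dagger)^{a_N}|0\rangle,\qquad a\in\{0,1\}^N,
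$$

with energies $E_a$.

### B. Common, independent, and end-cap baths

The bath couples to Pauli strings $S_1,\dots,S_{N_S}$, where $N_S$ is polynomial in $N$. With $P_E$ the eigenprojections of $H$, let $S_j(\omega)=\sum_E P_{E-\omega}S_jP_E$. The multi-channel equation is $\dot\rho=\mathcal L\rho$, where

$$
\mathcal L\rho=-i[H,\rho]+\sum_\omega\sum_{jk}\gamma_{jk}(\omega)\Big(S_k(\omega)\rho S_j(\omega)^\dagger-\tfrac12\{S_j(\omega)^\dagger S_k(\omega),\rho\}\Big). \tag{2}
$$

As in Ref. [1], the Lamb shift is omitted. We assume that the matrix $\gamma(\omega)$ is positive semidefinite and computable in polynomial time. For $|\omega|\le 2\|H\|$, we assume that its norm is at most $\bar\gamma=\mathrm{poly}(N)$ and that its Lipschitz constant is polynomial in $N$.

The electromagnetic field at inverse temperature $0<\beta\le\infty$ meets these conditions. With one coupling operator per site,

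$$
\gamma_{jk}(\omega)=\gamma_0(\omega)F_{jk}(\omega),\qquad \gamma_0(\omega)=\frac43\,\frac{\omega^3}{1-e^{-\beta\omega}}. \tag{3}
$$

The *independent* baths have $F_{jk}=\delta_{jk}$, and the *end-cap* bath has $F_{jk}=\delta_{j1}\delta_{k1}$. The *common* bath has $F_{jj}=1$ and, for $j\ne k$,

$$
F_{jk}=\frac{\sin x}{x}+\frac{\cos x}{x^2}-\frac{\sin x}{x^3},\qquad x=\omega|j-k|.
$$

The conventional extra factor $3/2$ in the off-diagonal entries would change nothing below. The choices $\sigma^x_j$, $\sigma^z_j$, and $\sigma^x_j+\sigma^z_j$ of Ref. [1] are all covered, the last with $N_S=2N$.

## III. The Multi-Channel Equation as a Jump Process

In Secs. III and IV we set $h_j=0$. The other couplings are real numbers of modulus at least $2^{-\mathrm{poly}(N)}$, whose digits the algorithm reads as needed.

### A. Absence of resonances

We call the chain *nonresonant* if $\sum_k\nu_k\epsilon_k\ne0$ for every nonzero $\nu\in\{0,\pm1,\pm2\}^N$.

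**Proposition 1.** *For each $N$, the uniform chain is nonresonant for all but finitely many $\phi\in(0,\pi/2)$. It is nonresonant for every $N$ if $\tan\phi$ is transcendental, in particular if $\phi$ is rational. At the critical point $\phi=\pi/4$ it is nonresonant whenever $2N+1$ is prime.*

The proof is in App. A.

### B. Populations and coherences

In a nonresonant chain, each transition frequency equals $\omega_\nu=-\sum_k\nu_k\epsilon_k$ for exactly one $\nu\in\{0,\pm1\}^N$. Let $s_a^\nu$ be the vector with components $\langle a+\nu|S_j|a\rangle$, and set it to zero if $a+\nu\notin\{0,1\}^N$. Define

$$
W_{ab}^\nu=(s_b^\nu)^\dagger\,\gamma(\omega_\nu)\,s_a^\nu,\qquad \Gamma_a=\sum_\nu W^\nu_{aa}.
$$

Equation (2) then reads

$$
\mathcal L(|a\rangle\langle b|)=-\Big[i(E_a-E_b)+\frac{\Gamma_a+\Gamma_b}{2}\Big]|a\rangle\langle b|+\sum_\nu W_{ab}^\nu\,|a+\nu\rangle\langle b+\nu|. \tag{4}
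$$

The difference $b-a$ is conserved. Since $\gamma$ is positive semidefinite, the Cauchy–Schwarz inequality gives

$$
|W^\nu_{ab}|\le \bar W^\nu_{ab}:=\tfrac12\left(W^\nu_{aa}+W^\nu_{bb}\right). \tag{5}
$$

The $S_j$ are unitary, so $q_a(\nu)=\|s_a^\nu\|^2/N_S$ is a probability distribution in $\nu$. With $\Lambda=N_S\bar\gamma$ we have $W_{aa}^\nu\le\Lambda q_a(\nu)$.

Start from a pair $(a,b)$ with weight $Z=1$. Repeat the following step a Poisson-distributed number of times, with mean $\Lambda t$.

1. Draw $\nu$ from $\bar q=(q_a+q_b)/2$.
2. Accept it with probability $\bar W^\nu_{ab}/[\Lambda\bar q(\nu)]\le1$.
3. If it is accepted, multiply $Z$ by $W_{ab}^\nu/\bar W^\nu_{ab}$ and move to $(a+\nu,b+\nu)$. Stop if $Z=0$.

Call the final pair $(a_t,b_t)$.

**Lemma 1.** *We have $|Z|\le1$ and*

$$
e^{t\mathcal L}(|a\rangle\langle b|)=e^{-i(E_a-E_b)t}\,\mathbb E\big[Z\,|a_t\rangle\langle b_t|\big]. \tag{6}
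$$

*If $a=b$, then $Z=1$ and $a_t=b_t$.*

*Proof.* The bound follows from Eq. (5), which is an equality for $a=b$. In one step, $\nu$ is drawn and accepted with probability $\bar W^\nu_{ab}/\Lambda$. Nothing is accepted with probability $1-(\Gamma_a+\Gamma_b)/2\Lambda$. By Eq. (4), one step therefore acts on average as $1+\mathcal D/\Lambda$, where $\mathcal D$ is the dissipative part of $\mathcal L$. The Poisson average of its powers is $e^{t\mathcal D}$. The Hamiltonian part contributes a phase that depends only on the conserved difference $b-a$. ∎

Equation (6) is a Feynman–Kac formula of the kind used in Ref. [12]. Here, inequality (5) prevents the weights from growing, however weak the bath is. The process also never needs the exponentially long sum $\Gamma_a$.

### C. Matrix elements

The following lemma is a form of the standard simulation of free fermions [18]. A Gaussian state is one that obeys Wick's theorem with a known covariance matrix and has vanishing odd moments.

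**Lemma 2.** *In a Gaussian state or a pure product state, the expectation value of a product of polynomially many affine forms is computable in polynomial time.*

*Proof.* For a Gaussian state, add an empty auxiliary mode with a Majorana operator $\xi$, and replace each linear form $\ell$ by $i\xi\ell$. Even products are unchanged, and odd products still have zero mean. An affine form $\alpha+\ell$ becomes $\xi(\alpha\xi+i\ell)$, a product of two linear forms. By Wick's theorem the expectation value is a single Pfaffian.

A product state equals $(\alpha_1+\beta_1c_1^\dagger)\cdots(\alpha_N+\beta_Nc_N^\dagger)$ applied to the vacuum of the $c_j$. This reduces it to the Gaussian case. ∎

Lemma 2 gives each $\langle a'|S_j|a\rangle$, including its phase, as an expectation value in $|0\rangle$. Hence it gives $W_{ab}^\nu$ and $q_a(\nu)$.

To sample $q_a$, choose $j$ uniformly and measure the occupations $d_k^\dagger d_k$ of $S_j|a\rangle$ one after another. The projectors $d_k^\dagger d_k$ and $d_kd_k^\dagger$ are products of linear forms, so Lemma 2 gives all the marginal probabilities. One step of the process thus needs $O(N+N_S)$ Pfaffians of size $O(N)$.

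## IV. Thermalization Timescales in Polynomial Time

### A. Observables and measurement outcomes

**Theorem 1.** *Let $h_j=0$, let the chain be nonresonant, and let the bath be as in Sec. II B. A randomized classical algorithm performs the following tasks in time $\mathrm{poly}(N,t,1/\delta)$.*

*(a) Let $\rho(0)$ be a pure product state or a Gaussian state, and let $O$ be a polynomial of bounded degree in the fermions. The algorithm estimates $\mathrm{Tr}[O\rho(t)]$ to within $\delta\|O\|$, with probability at least $0.99$.*

*(b) Let $\rho(0)$ be an eigenstate of $H$, or a mixture of eigenstates that can be sampled efficiently. The algorithm samples the outcome of measuring all spins of $\rho(t)$, each along an arbitrary given axis, with total variation error at most $\delta$.*

Part (a) includes the magnetization $\bar\sigma^x=N^{-1}\sum_j\sigma_j^x$, the energy, and all products of boundedly many operators $\sigma_j^x$ and $\sigma^z_j\sigma^z_{j+1}$. Part (b) includes the order parameter and its correlations, starting from the ground state or from a Gibbs state at another temperature.

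*Proof.* (a) Let $O$ have degree $D$. Let $\mathcal N$ be the set of $\mu\in\{0,\pm1\}^N$ with at most $D$ nonzero entries, so that $|\mathcal N|\le(2N+1)^D$. Then $\langle b|O|a\rangle=0$ unless $b-a\in\mathcal N$. Since $b-a$ is conserved, only initial matrix elements $\rho_{ab}$ with $b-a\in\mathcal N$ contribute.

The operator $|b\rangle\langle a|$ is a product of linear forms, because $|0\rangle\langle0|=\prod_kd_kd_k^\dagger$. By Lemma 2 we can therefore compute $\rho_{ab}$, and we can sample $a'$ with probability $\rho_{a'a'}$ mode by mode.

We use the importance sampling of Ref. [19]. Draw $\mu$ uniformly from $\mathcal N$, draw $a'$, and let a fair coin choose between $(a,b)=(a',a'+\mu)$ and $(a,b)=(a'-\mu,a')$. If the pair is not binary, output zero. Given $\mu$, a binary pair occurs with probability $(\rho_{aa}+\rho_{bb})/2$. Run the jump process from it and output

$$
X=|\mathcal N|\,\frac{2\rho_{ab}}{\rho_{aa}+\rho_{bb}}\;e^{-i(E_a-E_b)t}\,Z\,\langle b_t|O|a_t\rangle. \tag{7}
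$$

By Lemma 1, $\mathbb E X=\mathrm{Tr}[O\rho(t)]$. Positivity of $\rho(0)$ gives $2|\rho_{ab}|\le\rho_{aa}+\rho_{bb}$, so $|X|\le|\mathcal N|\,\|O\|$. By Hoeffding's inequality, $O(|\mathcal N|^2/\delta^2)$ runs suffice.

(b) By Lemma 1, $\rho(t)=\mathbb E\,|a_t\rangle\langle a_t|$. Draw $a_t$ and measure the spins from left to right. The projector onto given outcomes of the first $r$ spins is

$$
A\,\Big(\prod_{j\le r}c_jc_j^\dagger\Big)A^\dagger,\qquad A=\prod_{j\le r}(\alpha_j+\beta_jc_j^\dagger),
$$

where $\alpha_j,\beta_j$ specify the measured states. Lemma 2 again gives all marginals.

It remains to control rounding. The numbers $\pm\epsilon_k/2$ are the eigenvalues of a Jacobi matrix with off-diagonal entries $g_1,J_1,g_2,\dots$. Normalize two of its eigenvectors to have first component 1. By the three-term recurrence, they differ by at most $2^{\mathrm{poly}(N)}$ times the difference of their eigenvalues. Being orthogonal, they differ by at least 1. The eigenvalues are thus separated by $2^{-\mathrm{poly}(N)}$, and the modes and Pfaffians can be computed to $p$ bits in time $\mathrm{poly}(N,p)$.

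Each random choice has $2^{O(N)}$ outcomes. Those of probability below $2^{-p/2}$ have total probability at most $2^{O(N)-p/2}$. On the others, the quotients above are accurate to $2^{O(N)-p/2}$. We clip the weights to the unit disk, truncate the Poisson variable, and take $p$ to be a sufficiently large polynomial. ∎

Reference [1] also starts from random pure states, which we take to be Haar distributed in a space of dimension $D_0\ge2^{N-1}$. Then $\mathrm{Tr}[O\rho(t)]$ has variance at most $\|O\|^2/(D_0+1)$ around its value for the uniform mixture of eigenstates. That mixture is covered by part (b).

### B. Thermalization time

Following Ref. [1], let $t_{\rm th}(\delta)$ be the first time at which $\langle\bar\sigma^x\rangle_t$ is within $\delta$ of its thermal value. This value may be taken in the full space or in a parity sector. It follows from Lemma 2 in either case, since the parity is a Pauli string.

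**Corollary 1.** *For the initial states of Theorem 1, if $t_{\rm th}(\delta)$ is finite, a classical algorithm finds with probability at least $0.99$ a time $\hat t$ with*

$$
t_{\rm th}(2\delta)\le\hat t\le t_{\rm th}(\delta),
$$

*at cost $\mathrm{poly}(N,t_{\rm th}(\delta),1/\delta)$.*

*Proof.* The derivative of $\langle\bar\sigma^x\rangle_t$ is at most $v=2\|H\|+2\Lambda$ in modulus. Estimate its distance from the thermal value, to within $\delta/4$, at successive multiples of $\delta/4v$. Repeat each estimate so that the failure probabilities sum to at most $0.01$. Stop at the first estimate that is at most $3\delta/2$.

The last grid point not exceeding $t_{\rm th}(\delta)$ passes this test. Any point that passes has true distance at most $7\delta/4$. ∎

An experiment must likewise run for the time $t_{\rm th}$ and be repeated to reach accuracy $\delta$. It can therefore gain at most a polynomial factor.

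## V. Chains with Longitudinal Fields

We now allow $h_j\ne0$. We keep the electromagnetic bath (3) and the main coupling of Ref. [1], $S_j=\sigma^x_j$.

**Theorem 2.** *Fix a rational time $t>0$, a rational or infinite $\beta>0$, and one of the three baths. Let $\kappa=\tfrac14\gamma_0(2)\,t\,e^{-\gamma_0(2)t}$. Given the couplings of Eq. (1) in binary, an initial product of Pauli eigenstates, and a site $l$, it is PSPACE-complete to decide whether*

$$
\langle\sigma^x_l\rangle_t\ge1-\kappa/2\qquad\text{or}\qquad\langle\sigma^x_l\rangle_t\le1-\kappa,
$$

*under the promise that one of the two holds.*

Membership in PSPACE is shown in App. C. For hardness we label the spins $0,1,\dots,L$, with $N=L+1$, so that the end-cap bath acts on spin 0. Appendix B constructs the following chains.

**Proposition 2.** *For every language in PSPACE, a polynomial-time algorithm maps each input to a chain (1), a site $l\ge1$, and a state $|x_1\rangle$ with the following properties, where $\varepsilon=8^{-N}$.*

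*(a) We have $g_0=0$, $h_0=1$, and $0<J_j\le\varepsilon$ for all bonds. For $j\ge1$, both $|h_j|$ and $|g_j-1|$ are at most $\varepsilon$. In particular $H=(H_++1)\oplus(H_--1)$, where the blocks correspond to $\sigma_0^z=-1$ and $\sigma_0^z=+1$.*

*(b) There are distinct products $|x_1\rangle,\dots,|x_M\rangle$ of $\sigma^x$ eigenstates of spins $1,\dots,L$, all with the same total magnetization. Each lies within $\varepsilon$ of an eigenvector of $H_+$ with a simple eigenvalue. Each standing wave*

$$
|\psi_r\rangle=\sum_{\alpha=1}^M\psi_r(\alpha)|x_\alpha\rangle,\qquad \psi_r(\alpha)=\sqrt{\frac{2}{M+1}}\,\sin\frac{\pi r\alpha}{M+1},\qquad 1\le r\le M, \tag{8}
$$

*lies within $\varepsilon$ of an eigenvector of $H_-$ with a simple eigenvalue.*

*(c) If the input is rejected, $\sigma_l^x=+1$ in all the $|x_\alpha\rangle$. If it is accepted, $\sigma^x_l=-1$ in more than $(M+1)/4$ of them.*

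*Proof of hardness in Theorem 2.* Start with $\sigma_0^z=-1$ and the other spins in $|x_1\rangle$. By padding, we may assume that $N$ is large.

We first reduce all three baths to the end-cap case. The operator $S_j(\omega)$ is a Fourier coefficient of $e^{iHs}S_je^{-iHs}$. Hence $\|S_j(\omega)\|\le1$ and

$$
|\omega|\,\|S_j(\omega)\|\le\|[H,\sigma_j^x]\|\le6\varepsilon\qquad(j\ge1).
$$

Moreover, $|\gamma_{jk}(\omega)|\le\mathrm{poly}(N)|\omega|$, and there are at most $4^N$ frequencies. The terms of Eq. (2) other than $j=k=0$ therefore have total induced trace norm at most $\mathrm{poly}(N)\,2^{-N}$. By Duhamel's formula we may drop them, leaving a generator $\mathcal L_0$.

Let $|\tilde x_\alpha\rangle$ and $|\tilde\psi_r\rangle$ be the exact eigenvectors in (b), regarded as states of the whole chain. Each $S_0(\omega)$ exchanges the two blocks, so $S_0(\omega)^\dagger S_0(\omega)$ commutes with both $H$ and $\sigma^z_0$. Because the eigenvalues in (b) are simple within their blocks, these vectors are eigenvectors of $S_0(\omega)^\dagger S_0(\omega)$. For such a vector, with projector $\Pi$ and energy $E'$,

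$$
\mathcal L_0\Pi=\sum_E\gamma_0(E'-E)\Big(P_E\sigma_0^x\Pi\sigma_0^xP_E-\mathrm{Tr}[P_E\sigma_0^x\Pi\sigma_0^x]\,\Pi\Big).
$$

By (b), we have $|\langle\tilde\psi_r|\sigma_0^x|\tilde x_\alpha\rangle|^2=\psi_r(\alpha)^2+O(\varepsilon)$. The numbers $\psi_r(\alpha)^2$ sum to one over either index, so all other final states have total weight $O(M\varepsilon)$. By (a), $H_\pm=-\sum_{j\ge1}\sigma^x_j+O(N\varepsilon)$. The transitions between our states therefore have frequencies $\pm2+O(N\varepsilon)$.

Up to an error $\mathrm{poly}(N)M\varepsilon$ in trace norm, $\mathcal L_0$ thus acts on these projectors as the generator of a Markov chain with rates

$$
\tilde x_\alpha\to\tilde\psi_r:\ \ \gamma_0(2)\,\psi_r(\alpha)^2,\qquad\qquad \tilde\psi_r\to\tilde x_\alpha:\ \ \gamma_0(-2)\,\psi_r(\alpha)^2.
$$

Since $M\le2^N$, Duhamel's formula shows that this Markov chain gives $\rho(t)$ up to an error $\mathrm{poly}(N)\,2^{-N}$.

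If the input is rejected, (c) gives $\langle\sigma^x_l\rangle_t=1-o(1)$.

Suppose that it is accepted. Since $\gamma_0(-2)\le\gamma_0(2)$, exactly one jump has occurred by time $t$ with probability at least $4\kappa$. In that event $|x_\alpha\rangle$ has weight

$$
\sum_{r=1}^M\psi_r(1)^2\psi_r(\alpha)^2=\frac{1+\tfrac12\delta_{\alpha1}+\tfrac12\delta_{\alpha M}}{M+1}\ge\frac1{M+1}. \tag{9}
$$

By (c), spin $l$ is flipped with probability at least $\kappa-o(1)$. Hence $\langle\sigma^x_l\rangle_t\le1-2\kappa+o(1)$. ∎

**Corollary 2.** *For a closed chain (1) started in a product of Pauli eigenstates, it is PSPACE-complete to decide whether the infinite-time average of $\langle\sigma^x_l\rangle$ is at least $0.9$ or at most $0.6$.*

*Proof.* Under $H_-$, the time average of $|x_1\rangle\langle x_1|$ is $\sum_r\psi_r(1)^2|\psi_r\rangle\langle\psi_r|$, up to an error $O(M\varepsilon)$. By (c) and Eq. (9), the averaged magnetization is either $1-o(1)$ or at most $1/2+o(1)$. Appendix C gives membership. ∎

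Compared with Ref. [14], this lowers the local dimension from 51 to 2 and uses only Ising interactions. The price is the loss of translation invariance and the need for couplings with polynomially many bits.

## VI. Conclusions

We have examined whether thermalization under the multi-channel Lindblad equation gives a quantum advantage for Ising chains. Our results are the following.

(a) For the transverse-field chain, the magnetization and its thermalization time can be computed classically at polynomial cost. This holds for all the baths and coupling operators of Ref. [1], at every temperature, outside a countable set of angles $\phi$. The exponential cost behind the forecast of quantum advantage is thus a property of exact diagonalization.

(b) From the ground state or a thermal state, the full distribution of spin measurements can be sampled at polynomial cost.

(c) With longitudinal fields and site-dependent couplings, the problem is PSPACE-complete already for one spin, a product initial state, and a fixed time and accuracy. The hardness comes from the unlimited frequency resolution of Eq. (2). Generators with finite resolution can be simulated efficiently on a quantum computer [5].

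Several questions remain. Our algorithm does not give the trace distance to the thermal state or the exact Liouvillian gap, which Ref. [1] also computes. It does not cover resonant angles, the Lamb shift, or full sampling from product initial states, and a quantum advantage could survive in those settings. Theorem 2 is a worst-case statement with exponentially fine couplings. Whether it extends to qubit chains with couplings of bounded precision is open.

## Appendix A: Proof of Proposition 1

Let $\lambda=\cot\phi$, rescale $B$ so that $g=1$ and $J=\lambda$, and let $U_n$ be the Chebyshev polynomials of the second kind. The vector with components $U_{j-1}(x)$ is an eigenvector of $BB^T$, with eigenvalue $1+\lambda^2+2\lambda x$, whenever

$$
U_N(x)+\lambda U_{N-1}(x)=0. \tag{A1}
$$

For real $\lambda$ this is the characteristic equation of a real Jacobi matrix, so it has $N$ simple real roots $x_k$. The identity $U_N^2+U_{N-1}^2-2xU_NU_{N-1}=1$ shows that the singular values are $|e_k|$, where

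$$
e_k(\lambda)=1/U_{N-1}(x_k).
$$

The functions $e_k$ are analytic on the real line, and they are distinct because their squares are. We show that they are linearly independent.

*Branch points.* Suppose that Eq. (A1) has a multiple root $x=\cos q$ for some complex $\lambda$. Then $x$ is not real, since otherwise $\lambda$ would be real. The function $f(q)=\sin(N+1)q+\lambda\sin Nq$ satisfies $f=f'=0$ at this point. There $f''=-(2N+1)\sin(N+1)q\ne0$, because $q$ is not real. So the root is exactly double.

Put $\chi=N/(N+1)$ and $y=\sin^2Nq$. The conditions $f=f'=0$ read $\sin(N+1)q=-\lambda\sin Nq$ and $\cos(N+1)q=-\chi\lambda\cos Nq$. They imply

$$
1=\lambda^2\left[y+\chi^2(1-y)\right],\qquad x=-\lambda\left[y+\chi(1-y)\right].
$$

Thus $\lambda$ determines $y$ and then $x$, and there is only one double root. A loop around any branch point therefore exchanges exactly two roots.

*Independence.* The polynomial (A1) is irreducible in $\mathbb C[\lambda,x]$, since it is linear in $\lambda$ with coprime coefficients. Hence these transpositions generate a transitive group.

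Suppose that $\sum_k\nu_ke_k\equiv0$. Continuing around a loop that exchanges $k$ and $k'$ gives $(\nu_k-\nu_{k'})(e_k-e_{k'})\equiv0$. By transitivity, all the $\nu_k$ are equal.

However, $\sum_ke_k\not\equiv0$. For odd $N$, its value at $\lambda=0$ is a sum of $N$ signs. For even $N$, as $\lambda\to\infty$, exactly $N-1$ of the ratios $|e_k|/\lambda$ tend to 1 and the remaining one tends to 0. Therefore $\nu=0$.

*Specialization.* For a nonzero integer vector $\nu$, take the product of $\sum_k\nu_ke_{\pi(k)}$ over all permutations $\pi$. It is symmetric in the roots, so it is a rational function of $\lambda$ with rational coefficients. It is nonzero by the preceding argument. Its zeros are therefore finite in number and algebraic.

This proves the claims for general $N$. By the Lindemann–Weierstrass theorem, $\tan\phi$ is transcendental for rational $\phi\neq0$.

At $\lambda=1$, the singular values are $2\cos[\pi k/(2N+1)]$ for $k=1,\dots,N$. Up to signs and order, these are the numbers $z^j+z^{-j}$ with $z=e^{2\pi i/(2N+1)}$ and $j=1,\dots,N$. If $2N+1$ is prime, they are rationally independent, because $z,\dots,z^{2N}$ are. This last argument was used for rings in Ref. [17]. ∎

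## Appendix B: Proof of Proposition 2

We encode a computation in hard-core tokens, the tokens in pairs of fermions, and the fermions in the Ising chain. The token clock follows Feynman and Kitaev. Chains of perturbative reductions through hard-core bosons were used by Bravyi and Hastings [20] on more general graphs. Subsection 3 shows how to obtain arbitrary two-token couplings on a line.

We call a number *small* if it equals $2^{-p}$, where $p$ is a polynomial in the input length chosen large enough in terms of the quantities fixed earlier. We make only a constant number of such choices, so all parameters have polynomially many bits. All errors below can be made small, with a total of at most $8^{-N}$.

### 1. First-order perturbation theory

A unit vector is *$(\varepsilon,\Delta)$-resolved* by a Hermitian operator if it lies within $\varepsilon$ of a unit eigenvector whose eigenvalue is simple and at distance at least $\Delta$ from the rest of the spectrum. We say *resolved* when $\varepsilon$ is small and $\Delta\ge2^{-\mathrm{poly}}$.

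**Lemma 3.** *There is a constant $0<c<1$ such that the following hold for $0<\varepsilon\le1$.*

*(i) If $\psi$ is $(\varepsilon,\Delta)$-resolved by $A$ and $\|A'-A\|\le c\varepsilon\Delta$, then $\psi$ is $(2\varepsilon,\Delta/2)$-resolved by $A'$.*

*(ii) Let $P$ be the projection onto an eigenvalue $a$ of $A$, at distance at least $\Delta_0$ from the others. Let $\psi$ be $(\varepsilon,\Delta)$-resolved by $PVP$ on the range of $P$, and let $v\ge\max(\|V\|,\Delta)$. For $0<\eta\le c\varepsilon\Delta\Delta_0/3v^2$, the vector $\psi$ is $(3\varepsilon,\eta\Delta/2)$-resolved by $A+\eta V$.*

*Proof.* Part (i) follows from the Weyl and Davis–Kahan inequalities.

For (ii), put $Q=1-P$ and $G=(A-a)^{-1}QVP-\mathrm{h.c.}$ Then $\|G\|\le v/\Delta_0$ and $[G,A]=-QVP-PVQ$. Taylor's theorem gives

$$
\big\|e^{\eta G}(A+\eta V)e^{-\eta G}-A-\eta(PVP+QVQ)\big\|\le3\eta^2v^2/\Delta_0\le c\varepsilon\eta\Delta.
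$$

The block-diagonal operator $(\varepsilon,\eta\Delta)$-resolves $\psi$, because $\Delta_0-2\eta v\ge\eta\Delta$. Apply (i) and use $\|e^{\eta G}-1\|\le\varepsilon$. ∎

### 2. A computation as a walk of tokens

Given a reversible circuit $C_0$, an initial string, and an integer $K\ge1$ in binary, it is PSPACE-complete to determine a designated bit after $K$ iterations of $C_0$ [21].

Add an $\ell$-bit counter, initially 0, with $2^{\ell-1}\ge K$. Add also a stop bit $z$, initially 1, and a flag $f$, initially 0. One *pass* consists of the following operations.

1. Apply $C_0$.
2. Flip $z$ if the counter is 0, increment the counter modulo $2^\ell$, and again flip $z$ if the counter is 0.
3. Flip $f$ if the counter equals $K$ and the designated bit is 1.

Using clean ancillas, write a pass as $G$ gates, each of which flips one target bit depending on two control bits. Only one gate has target $f$. The stop bit first returns to 1 at the end of a pass after $2^\ell$ passes. The flag stays 0 for a rejected input. For an accepted input it equals 1 throughout the second half of the passes.

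We introduce one group of *places* for each bit and one group for a clock. The group of bit $i$ contains the places $(i,0)$ and $(i,1)$. The clock group contains $\mathsf{start}$, $\mathsf{back}$, and $\mathsf A_1,\dots,\mathsf A_{G+1}$, with links

$$
\mathsf{start}-\mathsf A_1,\qquad \mathsf A_{G+1}-\mathsf{back}-\mathsf A_1.
$$

Consider gate $\tau$ with target $i$, and a value $y\in\{0,1\}^3$ of its three bits. Let the gate take the target from $y_1$ to $y_1'$. For each such $\tau$ and $y$, add three clock places and one *star* in group $i$, with links

$$
\mathsf A_\tau-\mathsf P^1_{\tau y}-\mathsf P^2_{\tau y}-\mathsf P^3_{\tau y}-\mathsf A_{\tau+1},\qquad (i,y_1)-\ast_{\tau y}-(i,y_1').
$$

Repeated links count once. Let $n$ be the total number of places.

A configuration is *legal* if it has one token in each group and obeys the rules below. Stars are forbidden unless listed.

| Clock token | Allowed data tokens |
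|---|---|
| $\mathsf A_\tau$ | any bit string |
| $\mathsf{back}$ | any bit string with $z=0$ |
| $\mathsf{start}$ | the initial string only |
| $\mathsf P^1_{\tau y}$ | controls as in $y$; target on $(i,y_1)$ or $\ast_{\tau y}$ |
| $\mathsf P^2_{\tau y}$ | controls as in $y$; target on $\ast_{\tau y}$ |
| $\mathsf P^3_{\tau y}$ | controls as in $y$; target on $\ast_{\tau y}$ or $(i,y_1')$ |

Every rule amounts to a list of forbidden pairs of places. Join two legal configurations if they differ by moving one token along a link. A gate is then executed in six moves,

$$
(\mathsf A_\tau,y_1)-(\mathsf P^1,y_1)-(\mathsf P^1,\ast)-(\mathsf P^2,\ast)-(\mathsf P^3,\ast)-(\mathsf P^3,y_1')-(\mathsf A_{\tau+1},y_1').
$$

The table allows no other move from the five intermediate configurations. At $\mathsf A_\tau$, the data select one branch of the next gate and, by reversibility, one branch of the previous gate. At $\mathsf A_1$, the moves to $\mathsf{start}$ and to $\mathsf{back}$ exclude each other, since the initial string has $z=1$.

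The graph of legal configurations is therefore a disjoint union of paths and cycles. The component containing $\mathsf{start}$ is a path $x_1,\dots,x_M$ with $M=2^\ell(6G+2)$, and only $x_1$ occupies $\mathsf{start}$.

For a rejected input, the place $(f,1)$ is empty along this path. For an accepted input, it is occupied throughout the second half of the passes, except in three configurations per pass. This is more than $(M+1)/4$ configurations.

Represent the tokens by hard-core bosons $b_k$, with $m_k=b_k^\dagger b_k$, and define

$$
Y=\sum_{\text{groups}}\Big(\sum_{k\in\text{group}}m_k-1\Big)^2+\sum_{\text{forbidden}}m_km_{k'}+\eta_2\Big[\sum_{\text{links}}(b_k^\dagger b_{k'}+\mathrm{h.c.})+\eta_3\,m_{\mathsf{start}}\Big]. \tag{B1}
$$

The first two sums have integer spectrum and vanish exactly on the legal configurations. On that space, the hopping term is the adjacency matrix of our graph.

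Its eigenvalues have the form $2\cos\pi s$, with $s\in[0,1]$ rational and of denominator at most $2^n+1$. Distinct eigenvalues differ by at least $4(s-s')^2\ge4(2^n+1)^{-4}$.

The standing waves (8) on our path are eigenvectors, but they may be degenerate with eigenvectors on other components. On the eigenspace containing $\psi_r$, the operator $m_{\mathsf{start}}$ compresses to $\psi_r(1)^2|\psi_r\rangle\langle\psi_r|$, and $\psi_r(1)^2\ge8(M+1)^{-3}$.

Choose first $\eta_3$ and then $\eta_2$ small. Two applications of Lemma 3(ii) show that $Y$ resolves every $\psi_r$.

### 3. From tokens to a chain of fermions

Put $R=\binom{2n}2+\binom n2$, $L=2n+R+1$, and $\Omega=3^{4n+3}$. Assign to place $k$ the two energies

$$
E_{2k-1}=\Omega+3^k,\qquad E_{2k}=\Omega-3^k.
$$

For small $\lambda>0$, consider

$$
K_0=\sum_{j=1}^Lv_jn_j+\lambda\sum_{j=1}^{L-1}(c_j^\dagger c_{j+1}+\mathrm{h.c.}),
$$

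with $v_j=0$ for $j>2n$ and $|v_a-E_a|\le2\lambda$ for $a\le2n$.

*Bound modes.* For each $a\le2n$ there is a mode $d_a=\sum_ju_a(j)c_j$ with $\|d_a-c_a\|=O(\lambda)$. Its energy $\hat E_a$ is within $2\lambda$ of $v_a$. All other modes have energies in $[-2\lambda,2\lambda]$.

Since $\partial\hat E_a/\partial v_j=u_a(j)^2$, the map $v\mapsto v-\hat E(v)+E$ is a contraction of the cube $|v_a-E_a|\le2\lambda$, with constant $O(\lambda^2)$. We take $v$ to be its fixed point, which iteration gives to any polynomial number of bits. The bound modes then have energies exactly $E_a$.

Solving the three-term recurrence inward from the two ends gives

$$
\frac{u_a(j\pm1)}{u_a(j)}=\frac{E_a-v_j}{\lambda}+O(\lambda), \tag{B2}
$$

with the upper sign for $j<a$ and the lower sign for $j>a$. As $u_a(a)=1-O(\lambda)$, it follows that

$$
\tfrac12(\lambda/\Omega)^{a-1}\le|u_a(1)|\le\lambda^{a-1},\qquad |u_a(L)|\ge\tfrac12(\lambda/2\Omega)^L. \tag{B3}
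$$

*Pairs.* Fix the number of fermions to be twice the number of groups, and measure energy from $\Omega$ times this number. A fermion outside the bound modes makes the energy less than $-\Omega/2$. If all fermions are bound, the energy is $\sum_k3^k\nu_k$, where $\nu_k\in\{0,\pm1\}$ is the difference between the occupations of modes $2k-1$ and $2k$. This sum vanishes only if all $\nu_k=0$.

The zero-energy eigenspace, with projection $P$, is therefore generated by the hard-core bosons $b_k^\dagger=d_{2k-1}^\dagger d_{2k}^\dagger$. It is separated from the other levels by at least 3.

*Interactions.* Let $V=\sum_jU_jn_jn_{j+1}$. In terms of all the modes,

$$
c_j^\dagger c_{j+1}^\dagger=\sum_{a<a'}w_{aa'}(j)\,d_a^\dagger d_{a'}^\dagger,\qquad w_{aa'}(j)=u_a(j)u_{a'}(j+1)-u_{a'}(j)u_a(j+1).
$$

A term of $V$ survives the projection only if it restores the two fermions that it removes, or if it moves a whole pair. Hence, on the range of $P$,

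$$
PVP=\sum_{a<a'\le2n}V_{aa'}\,d_a^\dagger d_a\,d_{a'}^\dagger d_{a'}+\sum_{k<k'}T_{kk'}(b_k^\dagger b_{k'}+\mathrm{h.c.}),
$$

$$
V_{aa'}=\sum_jU_j\,w_{aa'}(j)^2,\qquad T_{kk'}=\sum_jU_j\,w_{2k-1,2k}(j)\,w_{2k'-1,2k'}(j). \tag{B4}
$$

We claim that these $R$ coefficients can be chosen freely, using only the $R$ bonds $j=L-1-s$ with $0\le s<R$. On these bonds $v_j=v_{j+1}=0$, and Eq. (B2) gives

$$
w_{aa'}(L-1-s)=\frac{u_a(L)u_{a'}(L)(E_a-E_{a'})}{\lambda}\,\Big(\frac{E_aE_{a'}}{\lambda^2}\Big)^{s}\,\big[1+O(L\lambda)\big].
$$

Rescale the rows and columns of the linear system (B4). Its matrix becomes a Vandermonde matrix, up to relative errors $O(L\lambda)$ in the entries. The nodes are

$$
(E_aE_{a'})^2\qquad\text{and}\qquad E_{2k-1}E_{2k}E_{2k'-1}E_{2k'}.
$$

Each node is the value at $\Omega$ of a monic quartic with integer coefficients of modulus at most $6\cdot81^n$. These quartics have different multisets of roots. By Cauchy's root bound, no two of them agree at $\Omega=27\cdot81^n$, so the nodes are distinct integers.

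The Vandermonde determinant is thus a nonzero integer, and the inverse matrix has norm at most $2^{\mathrm{poly}(n)}$, independently of $\lambda$. For small $\lambda$ the exact matrix is invertible as well. By Eq. (B3), the scale factors lie between $2^{-\mathrm{poly}}$ and $2^{\mathrm{poly}}$. This proves the claim, and the $U_j$ are computable in polynomial time.

On the range of $P$, both modes of place $k$ have occupation $m_k$. We can therefore choose the $U_j$ so that $PVP=Y$ up to a constant. By Lemma 3(i), we may also move every $U_j$ a small distance away from zero.

*The two Hamiltonians.* Define

$$
K_-=K_0+\eta_0\eta_1V,\qquad K_+=K_--\eta_0n_1.
$$

On the range of $P$ we have $Pn_1P=\sum_au_a(1)^2d_a^\dagger d_a$. By Eq. (B3), each weight $u_a(1)^2$ is at most a quarter of the preceding one when $\lambda$ is small. Different token configurations therefore have eigenvalues that differ by at least $\tfrac23u_{2n}(1)^2$.

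For small $\eta_1$, Lemma 3(i) shows that $P(-n_1+\eta_1V)P$ resolves every configuration $x_\alpha$. For small $\eta_0$, Lemma 3(ii) then shows that $K_+$ resolves every $x_\alpha$ and that $K_-$ resolves every $\psi_r$.

### 4. From fermions to the Ising chain

Write $(g_j,h_j)=(1+\eta\varrho_j)(\cos\theta_j,\sin\theta_j)$ for $j\ge1$, and set $\zeta_j=\tan\theta_j$. Rotate each spin so that its field points along $\tilde\sigma_j^x$. Then $\sigma_j^z=\cos\theta_j(\tilde\sigma_j^z+\zeta_j\tilde\sigma_j^x)$.

Choose $J_j=\eta\lambda/(\cos\theta_j\cos\theta_{j+1})$, and use the Jordan–Wigner fermions of the rotated spins. The number-conserving part of $-J_j\sigma_j^z\sigma_{j+1}^z$ is

$$
-\eta\lambda\Big[c_j^\dagger c_{j+1}+\mathrm{h.c.}+\zeta_j\zeta_{j+1}(1-2n_j)(1-2n_{j+1})\Big].
$$

Now set

$$
\zeta_1=-\sqrt{\eta_0},\qquad 4\lambda\zeta_j\zeta_{j+1}=\eta_0\eta_1U_j,\qquad \varrho_j=-\tfrac12v_j-\lambda\zeta_j(\zeta_{j-1}+\zeta_{j+1}),
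$$

with $\zeta_0=\zeta_{L+1}=0$ in the last formula. Each $\zeta_j$ equals $\sqrt{\eta_0}$ times a factor of modulus at most $2^{\mathrm{poly}}$ that does not depend on $\eta_0$. All the angles are therefore small when $\eta_0$ is. The resulting Ising Hamiltonian is

$$
H_-=\text{const}+2\sum_jn_j-\eta\,(K_-+K'), \tag{B5}
$$

where every term of $K'$ changes the fermion number. For small $\eta$, Lemma 3(ii) with $A=2\sum_jn_j$ shows that $H_-$ resolves every $\psi_r$.

Let $h_1^-<0$ be the longitudinal field on spin 1 in $H_-$. Obtain $H_+$ by replacing it with the value $h_1^+<h_1^-$ that increases the total field on that spin by $\eta\eta_0/2$. This changes $h_1$ and $\theta_1$ by $O(\sqrt\eta)$.

In the new rotated frame, Eq. (B5) holds for $H_+$ with $K_+$ in place of $K_-$, up to an error $O(\sqrt\eta)$ inside the parentheses. By both parts of Lemma 3, $H_+$ resolves every $x_\alpha$ for small $\eta$.

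Finally, add spin 0 with

$$
g_0=0,\qquad h_0=1,\qquad J_0=\tfrac12(h_1^--h_1^+),\qquad h_1=\tfrac12(h_1^-+h_1^+).
$$

Round the couplings to polynomially many bits, which Lemma 3(i) permits. This gives (a).

Identify $x_\alpha$ with the product state that has $\sigma^x=-1$ on spins $2k-1$ and $2k$ for each occupied place $k$, and $\sigma^x=+1$ elsewhere. Replacing the modes $d_a$ by $c_a$ and undoing the rotations changes each $x_\alpha$ and $\psi_r$ by $O(n\sqrt M\lambda+\sum_j|\theta_j|+\sqrt\eta)$, which is small. This gives (b).

Taking $l$ to be either spin of the place $(f,1)$ gives (c). ∎

## Appendix C: Polynomial-Space Upper Bound

We use the fact that integer arithmetic, iterated matrix products, and characteristic polynomials have uniform circuits of polylogarithmic depth. For matrices of exponential dimension and bit length, any bit of the result can therefore be computed in polynomial space [22]. The same holds for a fixed number of compositions of these operations.

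The map $\mathcal A=[H,\cdot\,]$ is a symmetric rational matrix of dimension $4^N$. Put

$$
\hat S_{jk}=\gamma_{jk}(-\mathcal A)S_k=\sum_\omega\gamma_{jk}(\omega)S_k(\omega),
$$

$$
\mathcal D_0\rho=\tfrac12\sum_{jk}\Big(\hat S_{jk}\rho S_j+S_j\rho\hat S_{jk}^\dagger-S_j\hat S_{jk}\rho-\rho\hat S_{jk}^\dagger S_j\Big).
$$

Expanding in frequencies shows that the dissipator in Eq. (2) is the orthogonal projection of $\mathcal D_0$ onto the kernel of $\mathcal B=[\mathcal A,\cdot\,]$.

This projection can be computed exactly, however close two frequencies are. The matrix $\mathcal B$ is symmetric and rational. Write $\det(z-\mathcal B)=z^d\,r(z)$ with $r(0)\ne0$. The projection is then $r(\mathcal B)/r(0)$.

Each $\gamma_{jk}$ is Lipschitz, so a Bernstein polynomial of degree $2^{\mathrm{poly}(N)}$ approximates it to within $2^{-\mathrm{poly}(N)}$. A truncated Taylor series then gives $e^{t\mathcal L}$, and hence $\langle\sigma_l^x\rangle_t$, to the required accuracy. For Corollary 2, the infinite-time average is the projection onto the kernel of $\mathcal A$, which is computed in the same way. ∎
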